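\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\kk}{{\bf k}}
\newcommand{\st}{\ \vert\ }
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\phi{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\title[Embeddings and order types of EL and LE series]{Embeddings and order types of Exponential-Logarithmic and Logarithmic-Exponential series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
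Kuhlmann and Tressl proved that their fields of exponential-logarithmic series admit no exponential embedding, over the coefficient field, into the field of logarithmic-exponential series. We compare the two constructions without the exponential. Under the growth axiom they never produce isomorphic ordered additive groups, and over $\R$ they do not even produce isomorphic ordered sets. On the other hand, we determine exactly when an EL-series field embeds in the LE-series field as an ordered field. For the standard examples over $\R$ it does, and the embedding is elementary for the restricted analytic functions and the real powers. Finally, over an archimedean coefficient field $\kk$, the EL-series field generated by the iterated logarithms has the same order type as the LE-series field if and only if $\kk$ is countable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

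A non-archimedean field of generalized power series over $\R$ never carries an exponential \cite{KKS}, but a suitable increasing union of such fields does. Two constructions of this kind are in common use. One goes back to Dahn and G\"oring \cite{DG} and to \'Ecalle \cite{E}. It yields the field $\kk((x^{-1}))^{LE}$ of logarithmic-exponential series, or transseries, studied in \cite{DMM1}, \cite{DMM2}. The other starts from a series field $\kk((G))$ with a prelogarithm, and yields the fields $\kk((G))^{EL}$ of exponential-logarithmic series of \cite{K}. Its main examples are the fields $\kk((\Gamma^\kk))^{\sigma EL}$, where $\sigma$ is a decreasing embedding of a totally ordered set $\Gamma$ into itself.

Kuhlmann and Tressl \cite{KT} showed that the LE-series field is an exponential subfield of each $\kk((\Gamma^\kk))^{\sigma EL}$, and that there is no exponential $\kk$--embedding in the opposite direction. Thus for $\kk=\R$ the two constructions give non-isomorphic models of ${\rm Th}(\R_{\rm an,exp})$. Their obstruction is the series $x+\log x+\log\log x+\cdots$, and their proof uses the exponential throughout. Later, Berarducci and Mantova \cite{BM} located both kinds of series among the surreal numbers, and Berarducci and Freni \cite{BF} proved that the value group of the LE-series field is isomorphic to its additive group. These results do not say whether the two constructions give different {\it fields}, or merely different exponentials on the same field.

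In this paper we answer that question. Write $K=\kk((G))^{EL}$ with $G\neq\{1\}$, and $T=\kk((x^{-1}))^{LE}$. We prove the following.
\sn (1) There is no embedding of exponential fields $K\lra T$. This holds for every $\kk$ and every prelogarithmic section, and the embedding need not fix $\kk$ (Theorem \ref{noexp}).
\sn (2) Under the growth axiom, $K$ and $T$ are not isomorphic as ordered additive groups, hence not as fields (Theorem \ref{nogroup}). If moreover $\kk$ is an uncountable subfield of $\R$, they are not isomorphic as ordered sets (Theorem \ref{nochain}).
\sn (3) $K$ embeds in $T$ as an ordered set if and only if it embeds as an ordered field with power functions, if and only if the ordered set $G$ embeds in one of $\kk$, $\kk((\kk))$, $\kk((\,\kk((\kk))\,)),\ldots$ (Theorem \ref{embedding}). In particular, for countable $\Gamma$ the fields $\R((\Gamma^\R))^{\sigma EL}$ and $T$ embed elementarily in each other as fields with restricted analytic functions and real powers.
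\sn (4) Let $\Gamma$ be countable and $\kk$ archimedean or countable. Then $\kk((\Gamma^\kk))^{\sigma EL}$ and $T$ are isomorphic as ordered sets if and only if $\kk$ is countable and $\sigma(\Gamma)$ is not cofinal in $\Gamma$ (Theorem \ref{ordertype}).
\sn By (4), the last assertion of (2) does not extend to all $\kk$. We do not determine when the order types agree if $\kk$ is uncountable and non-archimedean, or if $\kk$ is countable and $\Gamma$ is not.

\mn Section \ref{reminder} collects what we use from the two constructions. Section \ref{twolemmas} contains two classical arguments, adapted to series. In Section \ref{obstructions} we deduce (1) and the first part of (2) from them. The ordered sets occurring in (3) are studied in Section \ref{depth}, and the embedding is built in Section \ref{ELinLE}. The rest of the paper concerns order types. We describe cuts in Section \ref{cuts}, and treat uncountable and countable coefficient fields in Sections \ref{uncountable} and \ref{countable} respectively.

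\section{Reminder on EL-series and LE-series.}\label{reminder}

Throughout, $\kk$ is an {\it ordered exponential field}, that is, an ordered field with an order preserving isomorphism $(\kk,+)\lra(\kk^{>0},\cdot)$. A {\it chain} is a totally ordered set, and an embedding of chains is a strictly increasing map. We write $X^*$ for the reverse of $X$, $X+Y$ for $X$ followed by $Y$, and $X\times Y$ for the lexicographic product in which the first coordinate dominates.

For a chain $X$, let $\kk((X))$ be the $\kk$--vector space of series $f=\sum f(x)\,x$ with anti well ordered support in $X$. We put $v(f)=\max\supp f$ and $v(0)=0<X$, and we order $\kk((X))$ by the sign of the leading coefficient. A {\it ball} is a set $\{f\st v(f-a)\leq x\}$ with $a\in\kk((X))$ and $x\in X$. Balls are convex, and two balls which meet are nested. Moreover $\kk((X))$ is {\it spherically complete}: every nested family of balls has a common point. If $X$ is a multiplicative ordered abelian group, then $\kk((X))$ is an ordered field.

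\mn Let $G\neq\{1\}$ be such a group. Let $l$ be a {\it prelogarithmic section}, that is, an embedding of ordered groups $G\lra(\kk((G^{>1})),+)$. The construction in \cite[Sections 3, 5, 6]{KT} gives groups $G=G_0\subseteq G_1\subseteq\cdots$ (there $G_n$ is written $G^{\#n}$). We put
$$K_n:=\kk((G_n)),\qquad K:=\kk((G))^{EL}=\bigcup_nK_n,\qquad G_\infty:=\bigcup_nG_n.$$
We use the following properties.
\sn (E1) $(K,\Exp)$ is an ordered exponential field extending $\kk$, and $\Log:=\Exp^{-1}$ maps $K_n^{>0}$ into $K_n$. On 1-units it is given by the logarithmic series.
\sn (E2) $\Log$ extends $l$ and maps $G_{n+1}$ onto $\kk((G_n^{>1}))$.
\sn We say that the {\it growth axiom} {\bf (GA)} holds if $v(l(g))<g$ for all $g\in G^{>1}$. It is assumed only where stated.
\sn (E3) Under {\bf (GA)}, we have $v(\Log g)<g$ for all $g\in G_\infty^{>1}$, and below each such $g$ there is an element of $G^{>1}$.
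\sn Indeed, let $g\in G_{n+1}^{>1}$ and $h=v(\Log g)\in G_n^{>1}$. By induction $v(\Log h)<h=v(\Log g)$, so $h<g$. Both assertions follow.

\begin{Ex}\label{sigma}
Let $\Gamma\neq\emptyset$ be a chain and $\sigma:\Gamma\lra\Gamma$ an embedding with $\sigma(\gamma)<\gamma$ for all $\gamma$. Let $G=\Gamma^\kk$ be the multiplicative copy of $\kk((\Gamma))$, with elements $\prod x_\gamma^{g(\gamma)}$, and let $l(\prod x_\gamma^{g(\gamma)})=\sum g(\gamma)x_{\sigma(\gamma)}$. Then {\bf (GA)} holds. We abbreviate the resulting field $\kk((\Gamma^\kk))^{\sigma EL}$ by $K^\sigma$. The basic case is that of the {\it iterated logarithms}: $\Gamma=\{x>\log x>\log\log x>\cdots\}$ and $\sigma=\log$.
\end{Ex}

Now let $T=\kk((x^{-1}))^{LE}$. Define $\ell_j\in T$ for $j\in\Z$ by $\ell_0=x$ and $\ell_{j+1}=\Log\ell_j$; from now on the letter $x$ is free for other uses. Put $M_{-1}=\{1\}$, and for $n\geq0$
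$$D_n:=M_{n-1}^{>1}\cup\{\ell_1,\ldots,\ell_{n+1}\},\qquad M_n:=\Exp\kk((D_n)),\qquad T_n:=\kk((M_n)).$$
In \cite[Sections 9, 10]{KT}, $T$ is presented as a union of fields $\kk((G^n_m))$, where
$$G_m^0=\ell_m^{\,\kk},\qquad\Log G_m^{n+1}=\kk\,\ell_{m+1}+\kk(((G^n_m)^{>1})),\qquad G^n_m\subseteq G^{n+1}_m\cap G^{n+1}_{m+1}.$$
By induction, $G^n_m\subseteq M_{m+n}$ and each $M_n$ lies in some $G^p_m$. So we have the following facts; the inequalities in (L2) are immediate by induction on $n$.
\sn (L1) $T$ is the increasing union of the $T_n$. Its group of monomials is $M:=\bigcup M_n$, and $D:=M^{>1}=\bigcup D_n$. We have $v(\Log h)<h$ for $h\in D$.
\sn (L2) $\ell_{n+1}\leq D_n<\ell_{-n}$ and $\ell_{n+1}<M_n^{>1}<\ell_{-n-1}$. Also $D_n\subseteq M_{n+1}$.
\sn (L3) Substitution of $\ell_1$ for $\ell_0$ is an order preserving automorphism $\psi$ of $T$, with $\psi(\ell_j)=\ell_{j+1}$ and $\psi(D_n)\subseteq D_{n+1}$.
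\sn (L4) For $\gamma\in\Gamma$, we may identify $T$ with an exponential subfield of $K^\sigma$ so that $\ell_0=x_\gamma$, $M_n\subseteq G_n$ and $T_n=\kk((M_n))\subseteq K_n$.
\sn By (L2), the subfield $T_n$ is bounded in $T$. A bounded subfield of an ordered field has no accumulation point in that field, since its nonzero elements are bounded away from $0$.

\section{Two lemmas on generalized power series.}\label{twolemmas}

The first lemma is Kurepa's argument on well ordered subsets \cite{Ku}, and the second is the Baire category argument.

\begin{Lem}\label{kurepa}
For no chain $X$ does the chain $\kk((X))$ embed in $X$.
\end{Lem}
\begin{proof}
Given an embedding $f$, define $s_\alpha=-\sum_{\beta<\alpha}x_\beta$ and $x_\alpha=f(s_\alpha)$ by recursion on the ordinal $\alpha$. If $(x_\beta)_{\beta<\alpha}$ is strictly decreasing, then $s_\alpha$ is defined and $s_\alpha<s_\beta$ for $\beta<\alpha$, so $x_\alpha<x_\beta$. Thus the ordinals inject into $X$, which is absurd.
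\end{proof}

\begin{Lem}\label{baire}
Let $H\neq\{1\}$ be an ordered abelian group and $\kk((H))=\bigcup_{n\in\N}A_n$. Then some $A_n$ is dense in a nonempty open interval of $\kk((H))$.
\end{Lem}
\begin{proof}
Every nonempty open interval contains a ball, and conversely. If the assertion fails, we can therefore choose balls $B_0\supseteq B_1\supseteq\cdots$ with $B_n\cap A_n=\emptyset$. A common point of these balls lies in no $A_n$.
\end{proof}

\section{Exponential embeddings and additive isomorphisms.}\label{obstructions}

In the next two statements, $T'=\bigcup\kk'((M'_n))$ is the LE-series field over an arbitrary ordered exponential field $\kk'$.

\begin{Lem}\label{bounded}
Let $\phi:K\lra T'$ be an embedding of ordered additive groups, and let $m\geq0$. There are $n$ and $\delta\in K_m^{>0}$ such that $v(\phi(f))\in M'_n$ for all $f\in K_m$ with $0<f<\delta$. If $\phi$ is a field embedding, then $v(\phi(f))\in M'_n$ for all $f\in K_m^{>0}$.
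\end{Lem}
\begin{proof}
By Lemma \ref{baire}, some set $A=K_m\cap\phi^{-1}(\kk'((M'_n)))$ is dense in an interval $(a,a+3\delta)$ of $K_m$. For $0<f<\delta$ choose $y\in A\cap(a,a+f)$ and $z\in A\cap(a+2f,a+3f)$. Then $\phi(f)<\phi(z)-\phi(y)<3\phi(f)$, so $v(\phi(f))=v(\phi(z)-\phi(y))\in M'_n$. For the last assertion, write $f$ as a quotient of two elements of $(0,\delta)$.
\end{proof}

\begin{Thm}\label{noexp}
Every embedding of exponential fields $K\lra T'$ takes its values in the convex hull of $\kk'$. There is no embedding of exponential fields $K\lra T$.
\end{Thm}
\begin{proof}
Such an embedding $\phi$ preserves the order, as positive elements are squares. Suppose $y\in K_m$ and $\phi(y)>\kk'$, and take $n$ as in Lemma \ref{bounded}. All iterated logarithms of $\phi(y)$ are $>\kk'$, and they lie in $\phi(K_m)$ by (E1). So their values lie in $(M'_n)^{>1}$ and exceed $\ell_{n+1}$. But $\phi(y)<\ell_{-p}$ for some $p$, so the $(p+n+1)$-th logarithm of $\phi(y)$ is less than $\ell_{n+1}$. This contradiction proves the first assertion.

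If $\kk'=\kk$, then composing $\phi$ with the residue map embeds the ordered field $K$ in $\kk$. Take $g\in G^{>1}$ and put $X=\Exp(\kk\cdot\Log g)\subseteq G_1$. Then $\kk((X))\subseteq K$ embeds in $\kk\cong X$, contrary to Lemma \ref{kurepa}.
\end{proof}

For archimedean $\kk$ the next lemma is trivial.

\begin{Lem}\label{valuation}
Assume {\bf (GA)}, and let $\phi:K\lra T$ be an isomorphism of ordered additive groups. Then for $y,z\in K^{>0}$ we have $v(y)<v(z)$ if and only if $v(\phi(y))<v(\phi(z))$.
\end{Lem}
\begin{proof}
Suppose $g:=v(y)<g':=v(z)$. Put $h=v(\Log(g'/g))>1$ and
$$X=\{g\cdot\Exp(r\Log h)\st r\in\kk^{>0}\}.$$
This chain is isomorphic to $\kk$ and lies in some $G_n$. Since $v(\Log h)<h$, we have $g<X<g'$. So $y<u<z$ for every positive $u\in\kk((X))$. If $\phi(y)$ and $\phi(z)$ had the same value, every such $\phi(u)$ would have that value. Taking the coefficient of this monomial in $\phi(u)$ would then embed $\kk((X))$ in $\kk$, contrary to Lemma \ref{kurepa}. By (L1) the same argument applies to $\phi^{-1}$.
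\end{proof}

\begin{Thm}\label{nogroup}
Assume {\bf (GA)}. Then $K$ and $T$ are not isomorphic as ordered additive groups. In particular they are not isomorphic as fields.
\end{Thm}
\begin{proof}
By Lemma \ref{valuation}, an isomorphism $\phi$ induces an isomorphism of chains $\bar\phi:G_\infty\lra M$, $g\mapsto v(\phi(g))$. Take $n$ and $\delta$ from Lemma \ref{bounded} for $m=0$, and $g\in G$ with $g<v(\delta)$. By (E3) there is $g'\in G$ with $g<g'<v(\delta)$ and $\bar\phi(g')<\bar\phi(g)\,\ell_{n+1}$. Then $\bar\phi(g')/\bar\phi(g)$ is an element of $M_n^{>1}$ below $\ell_{n+1}$, contrary to (L2).
\end{proof}

\section{Chains of finite depth.}\label{depth}

\begin{Def}
Define chains $F_0=\kk$ and $F_{n+1}=\kk((F_n))$. A chain has {\it finite depth} if it embeds in some $F_n$.
\end{Def}

Countable chains have finite depth, since they embed in $\mathbb Q$. We have $F_n^*\cong F_n$, and $F_n^*+F_n$ embeds in $F_{n+1}$ as the set of monomials and their negatives. So finite depth is preserved by reversal and by finite sums, and hence by inserting finitely many points. If $X$ has finite depth, then so do $\kk((X))$ and its subchain $\{x,2x\st x\in X\}\cong X\times\{1,2\}$.

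\begin{Lem}\label{segments}
If $X$ has finite depth, then so does the chain of its initial segments, ordered by inclusion.
\end{Lem}
\begin{proof}
We record a transfinite binary search for an initial segment $S$. Fix a well ordering $\lhd$ of $X$. Put
\begin{align*}
P^+(S)&=\{d\in S\st\text{there is no }c\lhd d\text{ with }c\in S,\ c>d\},\\
P^-(S)&=\{d\notin S\st\text{there is no }c\lhd d\text{ with }c\notin S,\ c<d\}.
\end{align*}
The relation $\lhd$ agrees with $<$ on $P^+(S)$ and with $>$ on $P^-(S)$. Write $d^*$ for the copy of $d$ in $X^*$. For $c\in P^+(S)\cup P^-(S)$ we may thus define
$$\pi_S(c)=-\sum_{d\in P^+(S),\ d\lhd c}d^*\ -\sum_{d\in P^-(S),\ d\lhd c}d\quad\in\ Y:=\kk((X^*+X)).$$
If $c\lhd c'$, then $\pi_S(c)>\pi_S(c')$. Regarding the elements of $Y$ as monomials, we obtain a series
$$j(S)=\sum_{c\in P^+(S)}\pi_S(c)-\sum_{c\in P^-(S)}\pi_S(c)\quad\in\ \kk((Y)).$$
Let $S\subsetneq S'$, and let $c$ be the $\lhd$--least element of $S'\setminus S$. The terms indexed by elements $d\lhd c$ are the same in $j(S)$ and $j(S')$. Moreover $c\in P^-(S)\cap P^+(S')$ and $\pi_S(c)=\pi_{S'}(c)$. All remaining terms have smaller monomials. Hence $j(S)<j(S')$. As $\kk((Y))$ has finite depth, we are done.
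\end{proof}

\begin{Lem}\label{room}
Each $T_n$ has finite depth. Conversely, if $X$ has finite depth and $u\in D$, then $X$ embeds in $D_n^{<u}$ for some $n$.
\end{Lem}
\begin{proof}
The chains $D_n$, $M_n$, $T_n$ have finite depth by induction on $n$. For the converse, note that $\kk\cong M_0$. If a chain $X$ embeds in $M_n$, then multiplication by $\ell_{-n-1}$ embeds it in some $D_m$, and then $\kk((X))$ embeds in $M_m$. Hence every $F_n$ embeds in some $D_m$. For large $p$ we have $\psi^p(D_m)<\ell_{p-m}<u$ and $\psi^p(D_m)\subseteq D_{m+p}$.
\end{proof}

\section{Embedding EL-series fields in the LE-series field.}\label{ELinLE}

We first embed the chain $G_\infty^{>1}$, and then lift this map to the monomials and to the series. Lifting maps of chains in this way is a familiar device, cf.\ \cite{KS}. For the LE-series field, where one has to keep track of the admissible supports, cf.\ \cite{BF}.

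\begin{Lem}\label{union}
Let $C$ be the union of chains $C_0\subseteq C_1\subseteq\cdots$ of finite depth. There is an embedding $\theta:C\lra D$ which maps each $C_n$ into some $D_m$.
\end{Lem}
\begin{proof}
For $y\in C$ consider the initial segment
$$p_n(y)=\{(x,1)\st x\in C_n,\ x\leq y\}\cup\{(x,2)\st x\in C_n,\ x<y\}$$
of $C_n\times\{1,2\}$. If $y<z$, then $p_n(y)\subseteq p_n(z)$, and the inclusion is strict if $y$ or $z$ lies in $C_n$. By Lemmas \ref{segments} and \ref{room}, there is an embedding $j_n$ of the chain of initial segments of $C_n\times\{1,2\}$ into some $D_{m_n}$. Since $D_{m_n}$ has a least element, we can arrange inductively that $m_{n+1}\geq m_n$ and that the image of $j_{n+1}$ lies below that of $j_n$. Let $n(y)$ be least with $y\in C_{n(y)}$, and put
$$\theta(y)=\Exp\sum_{i\leq n(y)}j_i(p_i(y)).$$
Then $\theta(C_n)\subseteq M_{m_n}^{>1}\subseteq D_{m_n+1}$. If $y<z$, the least $i$ with $p_i(y)\neq p_i(z)$ is at most $\min\{n(y),n(z)\}$. So $\Log\theta(z)-\Log\theta(y)$ has leading term $j_i(p_i(z))$, and $\theta(y)<\theta(z)$.
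\end{proof}

\begin{Thm}\label{embedding}
The following are equivalent.
\sn {\rm(1)} The chain $K$ embeds in the chain $T$.
\sn {\rm(2)} The chain $G$ has finite depth.
\sn {\rm(3)} There is a $\kk$--embedding of ordered fields $K\lra T$ which maps monomials to monomials, respects arbitrary sums, and commutes with all power functions $y\mapsto y^r:=\Exp(r\Log y)$, $r\in\kk$.
\end{Thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $\phi$ be an embedding. By Lemma \ref{baire}, some $A=K_0\cap\phi^{-1}(T_n)$ is dense in a nonempty open interval $J$ of $K_0$. As in any ordered field, $J\cong K_0$ as chains. The intervals $(g,2g)$ of $K_0$, for $g\in G$, are disjoint and ordered like $G$. Transport them to $J$ and choose a point of $A$ in each. This embeds $G$ in $T_n$, which has finite depth.

(2)$\Rightarrow$(3). By (E2), each $C_n=G_n^{>1}$ has finite depth. Take $\theta$ from Lemma \ref{union} and define
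$$\Theta\Big(\Exp\sum r_c\,c\Big)=\Exp\sum r_c\,\theta(c),\qquad\phi\Big(\sum a_g\,g\Big)=\sum a_g\,\Theta(g).$$
If $\theta(C_n)\subseteq D_m$, then the first formula defines an embedding of ordered groups $G_{n+1}\lra M_m$ which commutes with powers. The second then defines a $\kk$--embedding of ordered fields $K_{n+1}\lra T_m$ which respects sums. These maps are compatible as $n$ varies. A positive element of $K$ is $y=g\,a\,(1+\eps)$ with $g\in G_\infty$, $a\in\kk^{>0}$, $v(\eps)<1$. Since $y^r=g^ra^r\sum_i\binom ri\eps^i$, we get $\phi(y^r)=\phi(y)^r$.

(3)$\Rightarrow$(1) is clear.
\end{proof}

Let $\R^\R_{\rm an}$ be the ordered field of reals with the restricted analytic functions and the power functions $y\mapsto y^r$, $r\in\R$ (set to $0$ for $y\leq0$). Its theory has quantifier elimination \cite{M}. If $\kk$ is $\R$ with the usual exponential, then $K^\sigma$ and $T$ are models of ${\rm Th}(\R_{\rm an,exp})$, the restricted analytic functions being given by their Taylor series (\cite{DMM}, \cite{DMM1}, \cite{K}).

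\begin{Cor}
The ordered field $K^\sigma$ embeds in $T$ if and only if $\Gamma$ has finite depth. If this holds and $\kk=\R$, then $K^\sigma$ and $T$ embed elementarily in each other as models of ${\rm Th}(\R^\R_{\rm an})$. This applies to every countable $\Gamma$ and every $\Gamma\subseteq\R$.
\end{Cor}
\begin{proof}
The chain $\Gamma^\kk\cong\kk((\Gamma))$ has finite depth if and only if $\Gamma$ does. The embeddings of Theorem \ref{embedding}(3) and (L4) respect sums and powers. Hence they are embeddings in the language of $\R^\R_{\rm an}$, and they are elementary by quantifier elimination.
\end{proof}

\begin{Ex}
It is not enough that $\Gamma$ embeds in $T$. Take $\Gamma=T$ and $\sigma(\gamma)=\gamma-1$. This chain contains a copy of every $F_{n+1}$, so by Lemma \ref{kurepa} it embeds in no $F_n$. Hence $K^\sigma$ does not embed in $T$, even as a chain.
\end{Ex}

\section{Cuts.}\label{cuts}

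\begin{Def}
A {\it cut} of a chain $X$ is given by an initial segment $S$, its lower part; its upper part is $X\setminus S$. It is an {\it end cut} if one part is empty. It is {\it principal} if $S$ has a greatest or $X\setminus S$ a least element. Any other cut is a {\it gap}. If $X\subseteq Y$, the cut is {\it filled in} $Y$ if $S<y<X\setminus S$ for some $y\in Y$. A chain is {\it short} if all its subsets have countable cofinality and coinitiality.
\end{Def}

Let $V=\kk((X))$. If $a\in V$ and $S$ is an initial segment of $X$, the cuts just below and just above the convex set $a+\kk((S))$ are its {\it edges}, and $S$ is their {\it radius}. If $a\in V$ and $x\in X$, a gap of $\kk$ determines a unique cut of $V$ via $r\mapsto a+rx$. We call it a {\it coefficient gap}. The following description is standard; see \cite{FVK} for ball cuts and \cite{Es} for shortness.

\begin{Lem}\label{cutlemma}
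Let $X\subseteq Y$ be chains, $V=\kk((X))$, and let $W$ be a subgroup of $\kk((Y))$ containing $V$ and $Y$.
\sn {\rm(1)} Every cut of $V$ is an edge or a coefficient gap.
\sn {\rm(2)} No coefficient gap is filled in $W$.
\sn {\rm(3)} An edge of radius $S$ is filled in $W$ if and only if $S$ is filled in $Y$.
\sn {\rm(4)} If $\kk$ and $X$ are short, then so is $V$.
\end{Lem}
\begin{proof}
(1). The end cuts are the edges of $V$. For any other cut, the balls which meet both parts are nested, so their intersection is a coset $B=a+\kk((S))$. If $B$ lies in one part, the cut is an edge of $B$. Otherwise $B$ is the smallest ball meeting both parts, say $S=X^{\leq x}$. Then each coset $a+rx+\kk((X^{<x}))$ lies in one part, and we obtain a cut of $\kk$ which is not an end cut. If it is principal we have an edge, and otherwise a coefficient gap.

(2). If $w$ filled it, the coefficient of $x$ in $w-a$ would fill a gap of $\kk$.

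(3). By symmetry, consider the upper edge of $a+\kk((S))$. If $y\in Y$ fills $S$, then $a+y$ fills the edge. If $w$ fills the edge, then $\kk((S))<w-a<rx$ for all $r\in\kk^{>0}$ and $x\in X\setminus S$, so $v(w-a)$ fills $S$.

(4). The upper edge of $a+\kk((S))$ is approached from below by the $a+rx$ with $x\in S$ (or attained at $a$), and from above by the $a+rx$ with $r>0$, $x\notin S$. Countably many $r$ and $x$ suffice. Lower edges and coefficient gaps are similar. Now apply (1).
\end{proof}

We shall use this with $W=T$, $\Log M$, $K$, $\Log G_\infty$, and correspondingly $Y=M$, $D$, $G_\infty$, $G_\infty^{>1}$. By (L2), the end cuts and principal cuts of $M_n$ are filled in $M$, and those of $D_n$ are filled in $D$: the two cuts adjacent to $h$ are filled by $h\,\ell_{n+2}^{\pm1}$.

\begin{Lem}\label{LEcuts}
{\rm(1)} If $\kk=\R$, then every cut of $T_n$ is filled in $T$.
\sn {\rm(2)} Let $T\subseteq K^\sigma$ as in {\rm(L4)}. Every cut of $T_n$ which is filled in $K^\sigma$ is filled in $T$.
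\end{Lem}
\begin{proof}
We show by induction that every cut of $M_n$ (in case (2), every cut of $M_n$ filled in $G_\infty$) is filled in $M$. This is clear for $n=-1$. A cut of $D_n$ which is not a gap is filled in $D$. A gap of $D_n$ is filled by the same elements as the corresponding gap of $M_{n-1}$, since $D_n\setminus M_{n-1}^{>1}$ is finite. So the assertion passes from $M_{n-1}$ to $D_n$. By Lemma \ref{cutlemma} it passes to $\Log M_n=\kk((D_n))$; in case (1) there are no coefficient gaps. This completes the induction. Now apply Lemma \ref{cutlemma} to $T_n=\kk((M_n))$.
\end{proof}

\section{Order types over uncountable archimedean fields.}\label{uncountable}

In this section $\kk$ is an uncountable subfield of $\R$.

\begin{Def}
A subset $X$ of a chain $Y$ is {\it thick} in $Y$ if there are a convex set $I\subseteq Y$, real numbers $\alpha<\beta$ and a monotone surjection $\rho:I\lra\kk\cap(\alpha,\beta)$ such that $X$ meets each fibre of $\rho$ in a cofinal and coinitial subset.
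\end{Def}

We may assume that $\rho$ is weakly increasing, and we may shrink $(\alpha,\beta)$ at will. We shall use the following observation several times.
\sn $(\dagger)$ If $\rho$ is not constant on a convex set $C\subseteq I$, then $C$ contains all fibres over some nonempty open interval of $\kk$. In particular $\rho$ is not constant on $C\cap X$.

\begin{Lem}\label{descent}
Let $\kk\neq\R$, and let $X,Y,V,W$ be as in Lemma \ref{cutlemma}. Suppose that $X^{<x}$ is filled in $Y$ for every $x\in X$. If $V$ is thick in $W$, then $X$ is thick in $Y$.
\end{Lem}
\begin{proof}
Let $\rho:I\lra\kk\cap(\alpha,\beta)$ witness that $V$ is thick. In this proof a ball is a set $\{w\in W\st v(w-a)\leq x\}$ with $a\in V$ and $x\in X$.

\sn{\it Step 1. We may assume that $\rho$ is constant on every ball contained in $I$.} For $j\geq1$ consider the balls $B\subseteq I$ for which $\rho(B)$ has diameter $<1/j$. Let $U_j$ be the open set of reals which lie strictly between two values of $\rho$ on such a ball. Suppose $t\in\bigcap_jU_j$, witnessed by balls $B_j$. Each $B_j$ is convex and has values on both sides of $t$, so any two of them meet. By spherical completeness of $V$ they have a common point $w$, and then $t=\rho(w)\in\kk$. Thus $\bigcap_jU_j\subseteq\kk$.

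If all $U_j$ were dense in $(\alpha,\beta)$, then by Baire's theorem $\bigcap_jU_j$ would meet its translate by every sufficiently small real number. This would give $\kk=\R$. So some $U_j$ misses a subinterval of length $<1/j$, and we shrink $(\alpha,\beta)$ to this subinterval.

\sn{\it Step 2. Fix $a\in V$ and $x\in X$. For $r\in\kk$ put $C_r=\{w\in W\st v(w-a-rx)<x\}$. Then $\rho$ is constant on every convex set $C\subseteq I$ which is a union of sets $C_r$.} Any two distinct points of $V\cap C_r$ lie in a ball contained in $C_r$. So by Step 1 and $(\dagger)$, $\rho$ is constant on each $C_r\subseteq C$. If $u\in Y$ fills $X^{<x}$, then $a+rx+u\in C_r$ lies above $V\cap C_r$. Hence no single $C_r$ is a fibre of $\rho$. Every fibre contained in $C$ therefore corresponds to a convex set of coefficients $r$ with more than one element. There are only countably many disjoint such sets, whereas every open interval of $\kk$ is uncountable. Now apply $(\dagger)$.

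\sn{\it Step 3.} Take $y<z$ in $V\cap I$ with $\rho(y)\neq\rho(z)$, and put $x=v(z-y)$. The interval $(y,z)$ of $W$ is the union of
$$P=\{w>y\st v(w-y)<x\},\qquad P'=\{w<z\st v(z-w)<x\},$$
and a set to which Step 2 applies. As $\rho$ takes infinitely many values on $(y,z)$, it is non-constant on $P$ or on $P'$. By symmetry we may assume the former. The set $P$ is the union of the nonempty convex sets $A_u=\{w>y\st v(w-y)=u\}$, $u\in Y^{<x}$. On each of them $\rho$ is constant: by Step 2 if $u\in X$, and by $(\dagger)$ if $u\notin X$, since then $A_u\cap V=\emptyset$. So $\rho(w)=\rho'(v(w-y))$ on $P$, with $\rho':Y^{<x}\lra\kk$ monotone. By $(\dagger)$, $P$ contains all fibres of $\rho$ over some open interval. Since $v(w-y)\in X$ for $w\in V\cap P$, the set $X$ is cofinal and coinitial in each fibre of $\rho'$ over that interval.
\end{proof}

\begin{Prop}\label{notthick}
No $T_n$ is thick in $T$.
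\end{Prop}
\begin{proof}
Suppose $T_n$ is thick. Then the cut of $T_n$ just above a fibre is not filled in $T$: a filling element would lie in a higher fibre, and the fibres in between meet $T_n$. For $\kk=\R$ this contradicts Lemma \ref{LEcuts}(1).

Let $\kk\neq\R$. By Lemma \ref{descent}, $M_n$ is thick in $M$. Applying $\Log$ and the lemma again, $D_n$ is thick in $D$. Shrink the interval so as to discard the fibres containing one of $\ell_1,\ldots,\ell_{n+1}$. We find that $M_{n-1}$ is thick in $M$. Continuing, $M_{-1}=\{1\}$ is thick in $M$, which is absurd.
\end{proof}

\begin{Thm}\label{nochain}
Let $\kk$ be an uncountable subfield of $\R$, and assume {\bf (GA)}. Then $K$ and $T$ are not isomorphic as ordered sets.
\end{Thm}
\begin{proof}
Let $\phi:K\lra T$ be an isomorphism. By Lemma \ref{baire}, some $A=K_0\cap\phi^{-1}(T_n)$ is dense in a ball $\{f\in K_0\st v(f-a)\leq g\}$ of $K_0$. Put $I=\{f\in K\st v(f-a)\leq g\}$, and let $\rho(f)$ be the coefficient of $g$ in $f-a$. Then $\rho:I\lra\kk$ is a monotone surjection, with fibres $\{f\in K\st v(f-a-rg)<g\}$. By (E3), $G^{<g}$ is cofinal in $G_\infty^{<g}$. So $K_0$ meets each fibre in a cofinal and coinitial subset, which is open in $K_0$. By density, $A$ also is cofinal and coinitial in each fibre. Hence $\phi^{-1}(T_n)$ is thick in $K$, contrary to Proposition \ref{notthick}.
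\end{proof}

\section{Order types over countable fields.}\label{countable}

For countable $\kk$ the lexicographic square $\kk\times\kk$ is isomorphic to $\kk$, and the obstruction of Section \ref{uncountable} disappears. We shall construct an isomorphism by a back and forth argument.

\begin{Def}
Let $X\subseteq Y$ and $Y'$ be chains. An embedding $e:X\lra Y'$ is {\it faithful} if, for every cut $S$ of $X$, $S$ is filled in $Y$ exactly when the cut $e(S)$ of $e(X)$ is filled in $Y'$.
\end{Def}

\begin{Lem}\label{backforth}
Let $E$ and $E'$ be short ordered fields which are unions of bounded subfields $E_n$ and $E'_n$, $n\in\N$. Suppose each $E_n$ has a faithful embedding into $E'$ with image in some $E'_m$, and vice versa. Then $E\cong E'$ as chains.
\end{Lem}
\begin{proof}
Call a nonempty convex set without least or greatest element a {\it window}. Let $J\subseteq E$ and $J'\subseteq E'$ be windows. Call an isomorphism from $A\subseteq J$ onto $A'\subseteq J'$ {\it good} if, for each cut of $A$, the set of points of $J$ filling it and the set of points of $J'$ filling its image are both empty or both windows.

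We claim that for each $n$ there is a good isomorphism whose domain contains $E_n\cap J$. Choose strictly increasing sequences $(p_i)_{i\in\Z}$ and $(p'_i)_{i\in\Z}$, cofinal and coinitial in $J$ and $J'$ respectively. Let $e:E_n\lra E'$ be as in the hypothesis, and let $h_i:E'\lra(p'_i,p'_{i+1})$ be an isomorphism of chains. Send $p_i$ to $p'_i$, and use $h_i\circ e$ on $A_i=E_n\cap(p_i,p_{i+1})$. The sets $E_n$ and $e(E_n)$ are bounded and have no accumulation points. Hence the end cuts of $A_i$ and of its image are filled in $(p_i,p_{i+1})$ and $(p'_i,p'_{i+1})$, and all nonempty sets of filling points are windows. The other cuts of $A_i$ are cuts of $E_n$, to which faithfulness applies. This proves the claim.

Start with the empty map, which is good for $E$ and $E'$. At stage $2n$ apply the claim, with $E_n$, in every pair of corresponding windows. At stage $2n+1$ do the same with $E'_n$, in the opposite direction. The map remains good at each stage, and the union of these maps is an isomorphism $E\lra E'$.
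\end{proof}

Until Theorem \ref{ordertype} we assume that $K=K^\sigma$, that $\kk$ and $\Gamma$ are countable, and that $\sigma(\Gamma)$ is not cofinal in $\Gamma$. By Lemma \ref{cutlemma}(4), $K$ and $T$ are countable unions of short chains, hence short. By Cantor's theorem on countable dense chains, $N\times\kk\cong\kk^{>0}$ for every nonempty countable chain $N$. Fix strictly increasing sequences $(z_i)_{i\in\Z}$ and $(t_j)_{j\in\Z}$, cofinal and coinitial in $\kk$ and in $\kk^{>0}$ respectively.

\begin{Def}
A subset $X$ of some $G_n$ is {\it codable} if
\sn (a) between any two points of $X$ there is a point of $G_\infty\setminus X$, and
\sn (b) for some $m$ there is an embedding $\pi:X\times\Z\lra D_m$ such that a cut $S$ of $X$ is filled in $G_\infty$ exactly when the cut $\pi(S\times\Z)$ of $\pi(X\times\Z)$ is filled in $M$ (equivalently, in $D$).
\end{Def}

\begin{Prop}\label{coding}
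Let $X$ be codable, with $m$ as in {\rm(b)}. There is an embedding $e$ of the subchain $V=\kk((X))$ of $K$ into $\kk((D_m))$ which is faithful both as a map into $T$ and as a map into $\Log M$.
\end{Prop}
\begin{proof}
Let $W$ be $T$ or $\Log M$, and put $V'=\kk((\pi(X\times\Z)))\subseteq W$.

\sn{\it Step 1. Labels.} Let $x\in X$ and $V_x=\kk((X^{<x}))$. We define a weakly increasing map $\iota_x:V_x\lra\Z$. If $X^{<x}$ is filled in $G_\infty$, we put $\iota_x=0$. Otherwise $X^{<x}$ is nonempty and, by (a), has no greatest element. By (a) and shortness it is the union of initial segments $S_1\subsetneq S_2\subsetneq\cdots$ of $X$ which are filled in $G_\infty$. In this case put $\iota_x(w)=0$ if $w\in\kk((S_1))$, and $\iota_x(w)=\pm i$ if $\pm w>0$ and $v(w)\in S_{i+1}\setminus S_i$. In both cases $\iota_x(w)$ depends only on the sign and the value of $w$.

Let $B_x=\kk^{>0}\times\iota_x(V_x)$. For $r>0$ and $w\in V_x$, the {\it label} of $rx+w$ is $(r,\iota_x(w))\in B_x$. Via labels, a cut of $B_x$ other than an end cut induces a cut of $V$. By Lemma \ref{cutlemma},
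$$\text{the induced cut is filled in $K$ if and only if the cut of $B_x$ is principal.}\leqno(*)$$
Indeed, in the first case principal cuts give edges of radius $X^{<x}$, and gaps give coefficient gaps. In the second case principal cuts give edges of radius some $S_i$, and gaps give coefficient gaps or edges of radius $X^{<x}$.

\sn{\it Step 2. Definition of $e$.} There is an embedding $c_x:B_x\lra\kk^{>0}$ such that the image of a gap is never filled in $\kk$. In the first case take $c_x(r,0)=r$. In the second, compose $(r,i)\mapsto(r,z_i)$ with an isomorphism $\kk^{>0}\times\kk\lra\kk^{>0}$. For $\beta\in B_x$ let $j(\beta)$ be the integer $j$ with $(t_j,0)\leq\beta<(t_{j+1},0)$, and put
$$b_x(\beta)=c_x(\beta)\cdot\pi(x,j(\beta)).$$
Then $b_x$ is strictly increasing. For $w>0$ with value $x$ and label $\beta$, put $\tau(\pm w)=\pm b_x(\beta)$, and put $\tau(0)=0$. The map $\tau:V\lra V'$ is weakly increasing, and it separates elements with different leading terms. Write $y_{\leq x}$ for the part of $y\in V$ with support in $X^{\leq x}$. Define
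$$e(y)=\sum_{x\in\supp y}\tau(y_{\leq x})\ \in V'.$$
Then $e(-y)=-e(y)$, and $\tau(y)$ is the leading term of $e(y)$. Let $y<z$ and $u=v(z-y)$. For $x>u$ we have $\tau(y_{\leq x})\leq\tau(z_{\leq x})$, and $\tau(y_{\leq u})<\tau(z_{\leq u})$. Hence $e(y)<e(z)$.

From the definition we also read off the following.
\sn $(**)$ If $v(w)<\supp a$, then $e(a+w)=a'+e(w)$. Here $a'=e(a)$ unless $\supp a$ has a least element $x$, in which case $a'$ depends only on $a$ and $\iota_x(w)$.

\sn{\it Step 3. Cuts given by labels.} Consider a cut of $V$ of the form $a+\xi$ or $a-\xi$, where $\supp a>x$ and $\xi$ is induced by a cut of $B_x$ other than an end cut. We show that it is filled in $K$ if and only if its image is filled in $W$. By $(**)$ and symmetry it suffices to treat $\xi$ itself.

If the cut of $B_x$ is adjacent to a point $\beta$, then one of $b_x(\beta)\pm\pi(x,j(\beta)-1)$ fills the image of $\xi$. If it is a gap, then $j(\beta)$ is constant near it. By the choice of $c_x$, the two parts of the image then approach a coefficient gap of $V'$, which is not filled in $W$. This agrees with $(*)$.

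The cuts just treated include all coefficient gaps of $V$. For $r\neq0$ and $\supp a>x$, they also include the edges of $a+rx+V_x$, and those of $a+rx+\kk((S_i))$ for the segments $S_i$ chosen for $x$.

\sn{\it Step 4. The remaining cuts.} By Lemma \ref{cutlemma}(1) and symmetry, we are left with the upper edge of a coset $a+\kk((S))$, $\supp a>S$, which is not covered by Step 3. We show that for some $a'\in V'$ the two parts of its image are respectively cofinal and coinitial in the two parts of the upper edge of $a'+\kk((\pi(S\times\Z)))$ in $V'$. Then (b) and Lemma \ref{cutlemma}(3) finish the proof.

For $x\in X$ the elements $e(rx)$, $r>0$, take all values in $\pi(\{x\}\times\Z)$. So $e(\kk((S)))$ is a cofinal subset of $\kk((\pi(S\times\Z)))$, and the $e(rx)$ with $r>0$, $x\notin S$ are coinitial above this group. This settles the case $a=0$.

Suppose $a\neq0$ and $\supp a$ is not coinitial in $X\setminus S$. Then all elements near the cut have the form $a+w$ with $v(w)<\supp a$. If $\supp a$ has a least element $x$, then $S\subsetneq X^{<x}$ and $S$ is none of the segments $S_i$ chosen for $x$. So $\iota_x(w)$ is constant near the cut. In any case the element $a'$ in $(**)$ is constant near the cut, and we are reduced to $a=0$.

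Suppose finally that $a\neq0$ and $\supp a$ is coinitial in $X\setminus S$. Then $\supp a$ has no least element, as otherwise Step 3 would apply. By $(**)$, $e(a+w)=e(a)+e(w)$ for $w\in\kk((S))$. This settles the lower part, with $a'=e(a)$. For $x\in\supp a$, let $z$ be obtained from $a$ by increasing the coefficient of $x$ without changing its sign. Then $z$ lies in the upper part, and $e(z)$ differs from $e(a)$ only in the term indexed by $x$. So $e(z)-e(a)$ is positive, with value in $\pi(\{x\}\times\Z)$. As $x$ varies, these values are coinitial in $\pi((X\setminus S)\times\Z)$. This settles the upper part.
\end{proof}

Put $X_0=\{1\}\cup\{x_\gamma\st\gamma\in\Gamma\}$ and $X_{n+1}=\Exp\kk((X_n^{>1}))$. By induction, $X_n\subseteq G_n\subseteq X_{n+1}$.

\begin{Lem}\label{codable}
Each $X_n$ is codable.
\end{Lem}
\begin{proof}
For $X_0$, condition (a) is witnessed by the monomials $x_\gamma^{1/2}$. Let $\mathcal F$ be the set of cuts of $X_0$ which are filled in $G_\infty$. It contains both end cuts, the upper one being filled by $\Exp x_\delta$ for any $\delta>\sigma(\Gamma)$. We claim that $\mathcal F$ is countable. It suffices to count the gaps, which correspond to gaps $S$ of $\Gamma$. Put $\lambda(h)=v(\Log h)$ for $h\in G_\infty^{>1}$. This map is weakly increasing, and $\lambda(x_\gamma)=x_{\sigma(\gamma)}$. If $h\in G_n$ fills the gap given by $S$, then $\lambda^{n+1}(h)=x_\delta$ for some $\delta\in\Gamma$. Since $S$ has no greatest and $\Gamma\setminus S$ no least element, $S=\{\gamma\st\sigma^{n+1}(\gamma)<\delta\}$. So $S$ is determined by $(n,\delta)$, and the claim follows.

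Let $N=X_0\cup\mathcal F$ with its natural order, and choose an isomorphism $c:N\times\kk\lra\kk^{>0}$. Put $\pi(x,i)=\ell_0^{\,c(x,z_i)}\in D_1$. If $S\in\mathcal F$, then $\ell_0^{\,c(S,0)}$ fills $\pi(S\times\Z)$. If $S\notin\mathcal F$, then the exponents in the two parts approach a gap of $\kk$. After applying $\Log$ this is a coefficient gap of $\kk\,\ell_1$, so the cut is not filled in $M$. This proves (b) for $X_0$.

Now assume that $X_n$ is codable, and put $A=\kk((X_n^{>1}))=\Log X_{n+1}$. Given $y<z$ in $A$, take $u\in G_\infty\setminus X_n$ with $1<u<v(z-y)$. Then $y+u\in\Log G_\infty\setminus A$ lies between $y$ and $z$. This gives (a) for $X_{n+1}$.

The set $X_n^{\geq1}$ is codable by restriction, since its lower end cut and the image of that cut are both filled. Apply Proposition \ref{coding} to $\kk((X_n^{\geq1}))=A+\kk$, obtaining $e$ and $m$. A cut $S$ of $A$ is filled in $\Log G_\infty$ if and only if the cut $S+\kk$ of $A+\kk$ is filled in $K$: if $w\in K$ fills the latter, then its part with support $>1$ fills the former. By faithfulness, this happens if and only if $e(S+\kk)$ is filled in $\Log M$. Hence
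$$\pi'(h,i)=\ell_{-m-1}\cdot\Exp e(\Log h+z_i)\qquad(h\in X_{n+1},\ i\in\Z)$$
takes its values in a single $D_p$ and satisfies (b).
\end{proof}

\begin{Thm}\label{ordertype}
Let $\Gamma$ be countable, and let $\kk$ be archimedean or countable. Then $\kk((\Gamma^\kk))^{\sigma EL}$ and $\kk((x^{-1}))^{LE}$ are isomorphic as ordered sets if and only if $\kk$ is countable and $\sigma(\Gamma)$ is not cofinal in $\Gamma$. In particular, for the iterated logarithms they are isomorphic as ordered sets if and only if $\kk$ is countable.
\end{Thm}
\begin{proof}
Suppose $\kk$ is countable and $\sigma(\Gamma)$ is not cofinal. Then $K$ is the union of the subfields $E_n=\kk((X_{n+1}))$. They are bounded in $K$, since by (b) and (L2) the upper end cut of $X_{n+1}$ is filled in $G_\infty$. By Lemma \ref{codable} and Proposition \ref{coding}, each $E_n$ has a faithful embedding into $T$ with image in some $T_m$. By Lemma \ref{LEcuts}(2), the inclusion of $T_n$ in $K$ is faithful, and its image lies in $E_n$. So $K\cong T$ by Lemma \ref{backforth}.

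If $\kk$ is uncountable, then Theorem \ref{nochain} applies. Suppose finally that $\sigma(\Gamma)$ is cofinal in $\Gamma$. Then $\Gamma$ has no greatest element. For $g\in G_\infty^{>1}$, the inequality $v(\Log g)<x_{\sigma(\gamma)}$ implies $g<x_\gamma$. So by induction the $x_\gamma$ are cofinal in every $G_n$. Thus $K_0$ is a cofinal subfield of $K$, and its order topology is induced by that of $K$. If $\phi:K\lra T$ were an isomorphism of chains, then by Lemma \ref{baire} some $\phi^{-1}(T_n)$ would have an accumulation point in $K$. But $T_n$ has no accumulation point in $T$.
\end{proof}

\end{document}
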